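\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}

\title{Many-particle limit for the planar Coulomb gas\\ with singular initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ particles in the plane with Coulomb repulsion and vanishing noise. For singular initial data the mean-field equation has several solutions, and we ask which of them the particles follow. We prove that, if the diffusion coefficient is at least of order $1/N$, then for arbitrary initial positions with bounded second moment every limit of the empirical measure is a weak solution with density at most $1/t$. The same holds without noise if the positions are sampled from a density of finite entropy. As a consequence, the Langevin dynamics of the Ginibre ensemble approaches the circular law in a time independent of $N$, even when it starts on a line. The proof uses an entropy bound, uniform in $N$, obtained from the distances between neighbouring particles, and a renormalisation property of non-negative solutions in $L\log L$.
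\end{abstract}

\keywords{Coulomb gas, mean-field limit, measure data, selection of solutions, Ginibre ensemble}
\maketitle

\section{Introduction}
The derivation of nonlocal continuity equations from large systems of particles is well understood for Lipschitz forces, see \cite{Dob,Szn}. A basic example with a singular force is
\begin{equation}\label{eq:pde}
\partial_t\rho+\dive(\rho\,K*\rho)=0,\qquad K(x)=\frac{x}{2\pi|x|^2},\qquad x\in\R^2,
\end{equation}
which was proposed in \cite{CRS,E} for the density of vortices in a superconductor and is the Wasserstein gradient flow of the logarithmic energy \cite{AS}. Its discrete counterpart is
\begin{equation}\label{eq:sde}
dX_i=\frac1N\sum_{j\ne i}K(X_i-X_j)\,dt+\sqrt{2\nu_N}\,dW_i,\qquad i=1,\dots,N,
\end{equation}
where the $W_i$ are independent planar Brownian motions and $\nu_N\to0$. The case $\nu_N=0$ is the dissipative dynamics of point vortices. When $\nu_N$ is proportional to $1/N$, a change of variables turns \eqref{eq:sde} into the Langevin dynamics of the confined Coulomb gas at fixed temperature. For one such temperature the equilibrium is the Ginibre ensemble.

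Since $\dive K=\delta_0$, the quantity $1/\rho$ grows at unit rate along the characteristics of a smooth solution. Hence
\begin{equation}\label{eq:universal}
\rho_t\le 1/t.
\end{equation}
Solutions satisfying \eqref{eq:universal} were constructed for measure data in \cite{SV}, see also \cite{LZ,BLL}. They are not the only ones. Starting from $\delta_0$, the uniform distribution on the disc of area $t$ solves \eqref{eq:pde}, and so does an expanding semicircle law on any line through the origin. For singular data, the many-particle limit is therefore also a selection problem.

\bigskip
In one dimension the particles can be ordered, which makes the energy convex, and the limit is known for general data \cite{RS,BO}. In the plane this convexity is lost. The modulated energy method \cite{Due,Ser}, its version with noise \cite{BJW}, and the multiscale metric of \cite{NS} compare the particles with a given regular solution. The weakest regularity reached in this way is, to our knowledge, a bounded initial density \cite{JQWZ}. Compactness arguments based on the symmetrisation of \cite{Del,Sch} need much less, see \cite{LZ}, but they do not distinguish between the solutions above. Those based on the Fisher information \cite{FHM,LY} require a noise that does not vanish.

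The problem of the limit for the Ginibre dynamics was raised by Bolley, Chafa\"i and Fontbona in \cite[Section 1.4]{BCF}. Since the limit equation has no diffusion, they anticipated that a measure supported on a line would stay on it, and so would never reach the circular law.

\bigskip
In this paper we show that the particles select the bound \eqref{eq:universal}. Let $\mu^N_t=\frac1N\sum_i\delta_{X_i(t)}$. We prove that $(\mu^N)_N$ is tight and that each of its limit points is a weak solution to \eqref{eq:pde} satisfying \eqref{eq:universal}, in either of the following situations:
\begin{itemize}
\item $\liminf N\nu_N>0$, and the initial positions are \emph{arbitrary} distinct points with bounded second moment;
\item $\nu_N\to0$ at any rate, for instance $\nu_N=0$, and the initial positions are sampled independently from a possibly unbounded density of finite entropy and second moment.
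\end{itemize}
We also compute the distribution function of the limit density. In particular, a Dirac mass, a vortex sheet, or any other singular measure turns at once into a patch of density $1/t$. Thus the Ginibre dynamics does not follow the solution that stays on a line. All its limits converge to the circular law exponentially fast, so that the limits $N\to\infty$ and $t\to\infty$ commute.

The whole sequence converges if the datum is bounded, or is the sum of a Dirac mass and a radially non-increasing density with the same centre. For other data we obtain convergence along subsequences only, because we do not prove that \eqref{eq:universal} implies uniqueness.

The main difficulty is that the noise is too weak to spread the mass by itself. The heat kernel bounds the entropy per particle only by $\log(1/(\nu_Nt))$, which diverges with $N$. We add to the entropy of the law of the system a second entropy, computed from the distances between neighbours as in \cite{KL}. On the line, functionals of the gaps give uniform estimates for Newtonian interactions, see \cite{DES}. Our planar functional is not monotone, because distant particles can squeeze a pair together. However, this effect involves only the distances to \emph{second} neighbours, and a Hardy inequality absorbs it into the dissipation of the two entropies.

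This gives limits in $L\log L$. Such integrability is below the range of the theory of renormalised solutions, which for a density and a velocity gradient in $L^p$ requires $p\ge2$ \cite{DL}, or $p>3/2$ for non-negative solutions \cite{BCDL}. We close the gap by a pointwise commutator estimate that uses the sign of $\rho$ and the oddness of $K$.

\medskip
The plan is the following.
\begin{itemize}
\item Section \ref{sec:prel} contains the notion of solution and a kernel estimate, Lemma \ref{lem:kernel}, which serves at both the discrete and the continuum level.
\item Section \ref{sec:discrete} deals with system \eqref{eq:sde}. The uniform entropy bound is Theorem \ref{thm:entropy}.
\item In Section \ref{sec:pde} we prove, in Theorem \ref{thm:pde}, that every solution in $L\log L$ satisfies \eqref{eq:universal}.
\item In Section \ref{sec:limit} we let $N\to\infty$. The main result is Theorem \ref{thm:main}, and the Ginibre dynamics is treated in Corollary \ref{cor:ginibre}.
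\end{itemize}

\section{Preliminaries}\label{sec:prel}
We identify $\R^2$ with $\mathbb C$ and write $B_r(x)$ for an open disc. The space $\mP(\R^2)$ of probability measures carries the narrow topology, and $m_2(\mu)=\int|x|^2d\mu$. We write $\mu=\mu^a+\mu^s$ for the Lebesgue decomposition and identify $\mu^a$ with its density. Constants $c,C>0$ are absolute unless stated otherwise. For a smooth function $\varphi$ we set
\[
H_\varphi(x,y)=\tfrac12\,K(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y)),\qquad H_\varphi(x,x)=0.
\]
This function is continuous off the diagonal and bounded by $\|D^2\varphi\|_\infty$.

\begin{defn}\label{def:sol}
A continuous curve $(\rho_t)_{t\ge0}$ in $\mP(\R^2)$ is a \emph{weak solution} to \eqref{eq:pde} if $\rho_t$ has no atoms for a.e.\ $t$ and
\begin{equation}\label{eq:weak}
\int\varphi\,d\rho_t=\int\varphi\,d\rho_0+\int_0^t\iint H_\varphi\,d\rho_\tau\,d\rho_\tau\,d\tau
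\end{equation}
for all $t\ge0$ and $\varphi\in C_c^\infty(\R^2)$. It has \emph{integrable entropy} if $\rho_t$ is absolutely continuous for a.e.\ $t$ and $\int_0^T\int\rho_t\log(2+\rho_t)\,dx\,dt<\infty$ for all $T>0$.
\end{defn}

By truncation, \eqref{eq:weak} extends to smooth bounded functions with bounded first and second derivatives. If $m_2(\rho_0)<\infty$ it also extends to $\varphi=|x|^2$, and gives
\begin{equation}\label{eq:moment}
m_2(\rho_t)=m_2(\rho_0)+\frac t{2\pi}.
\end{equation}

\begin{rem}\label{rem:unique}
If $\rho_0$ is bounded and $m_2(\rho_0)<\infty$, there is only one weak solution that is bounded on $[0,\infty)\times\R^2$, see \cite{SV,JQWZ}. We use this fact only in the last assertion of Theorem \ref{thm:main}.
\end{rem}

For a finite signed measure $\lambda$ on $\mathbb C\setminus\{0\}$ we define
\[
M[\lambda]=\sup_{r>0}\frac{|\lambda|(\{|z|\le r\})}{r^2},\qquad
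\Lambda[\lambda]=M[\lambda]+\sup_{r>0}\Big|\int_{|z|\ge r}\frac{d\lambda(z)}{z^2}\Big|.
\]
Summing over dyadic annuli, we get
\begin{equation}\label{eq:dyadic}
\int_{|z|\le r}\frac{d|\lambda|}{|z|}\le CM[\lambda]\,r,\qquad
\int_{|z|\ge r}\frac{d|\lambda|}{|z|^p}\le CM[\lambda]\,r^{2-p}\quad(p=3,4,5).
\end{equation}
For $f\in L^1(\R^2)$ let $\mM f(x)=\Lambda[f(x+z)\,dz]$. Up to constants, this is the Hardy--Littlewood maximal function plus the maximal truncated Beurling transform. The sublinear operator $\mM$ is therefore bounded on $L^2$ and of weak type $(1,1)$, see \cite[Chapters I and II]{Stein}. Splitting $f$ at each height in the usual way, one deduces that every probability density satisfies
\begin{equation}\label{eq:llogl}
\int_{B_R(0)}\mM f\,dx\le C_R\int f\log(2+f)\,dx.
\end{equation}

We shall measure the density around a point with the weights $w_\eps(z)=(\eps^2+|z|^2)^{-2}$, $\eps\ge0$. A charge at $z'$ gives the point $z$ the velocity $K(z-z')+K(z')$ relative to the origin. Accordingly, we introduce
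\[
\Phi_\eps(z,z')=\tfrac12\nabla w_\eps(z)\cdot\big(K(z-z')+K(z')\big)+\tfrac12\nabla w_\eps(z')\cdot\big(K(z'-z)+K(z)\big)
\]
for $z\neq z'$, and $\Phi_\eps(z,z)=0$.

\begin{lem}\label{lem:kernel}
Let $\Lambda[\lambda]$ and $\Lambda[\lambda']$ be finite. Assume that $\eps>0$, or that both measures have finite support. Then, for $z\ne0$,
\begin{equation}\label{eq:kernel1}
\Big|\int_{|z'|\ge|z|}\Phi_\eps(z,z')\,d\lambda'(z')\Big|\le C\Lambda[\lambda']\,w_\eps(z)+\frac C{|z|}\int_{|z'|\ge|z|}\frac{w_\eps(z')}{|z'|}\,d|\lambda'|(z'),
\end{equation}
and
\begin{equation}\label{eq:kernel2}
\Big|\iint\Phi_\eps\,d\lambda\,d\lambda'\Big|\le C\Lambda[\lambda']\int w_\eps\,d|\lambda|+C\Lambda[\lambda]\int w_\eps\,d|\lambda'|.
\end{equation}
\end{lem}

\begin{proof}
For $\eps>0$ we have $|\Phi_\eps|\le C_\eps(1+|z|^{-1}+|z'|^{-1})$, so the integrals converge absolutely by \eqref{eq:dyadic}. We drop the index $\eps$ and set $f(z)=z^3(\eps^2+|z|^2)^{-3}$. From $\overline{K(z)}=1/(2\pi z)$ and $\nabla w(z)=-4z(\eps^2+|z|^2)^{-3}$ we obtain
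\[
\Phi(z,z')=-\frac1\pi\re\frac{f(z)-f(z')}{zz'(z-z')}.
\]
Moreover, $|f(z)|\le|z|w(z)$ and $|\nabla f|\le Cw$. We claim that, for $0<|z|\le|z'|$,
\begin{equation}\label{eq:pointwise}
\Big|\Phi(z,z')-\frac1\pi\one_{\{|z'|\ge2|z|\}}\re\frac{f(z)}{zz'^2}\Big|\le C\frac{w(z)|z|}{|z'|^3}+C\frac{w(z')}{|z||z'|}.
\end{equation}
If $|z'|\ge2|z|$, this follows from $|z-z'|\ge|z'|/2$ and
\[
-\frac{f(z)-f(z')}{zz'(z-z')}=\frac{f(z)}{zz'^2}+\frac{f(z)}{z'^2(z'-z)}+\frac{f(z')}{zz'(z-z')}.
\]
If $|z'|<2|z|$, we join $z$ to $z'$ outside $B_{|z|}(0)$ by a path of length at most $C|z-z'|$. Then $|f(z)-f(z')|\le Cw(z)|z-z'|$, so $|\Phi|\le Cw(z)|z|^{-2}$, and \eqref{eq:pointwise} holds again.

Integrating \eqref{eq:pointwise} in $z'$ and using \eqref{eq:dyadic} gives \eqref{eq:kernel1}, and the same bound over $\{|z'|>|z|\}$. We now integrate \eqref{eq:kernel1} against $|\lambda|$, and treat the last term by Fubini's theorem and the first inequality in \eqref{eq:dyadic}. This bounds the part of the double integral where $|z|\le|z'|$. The other part is symmetric.
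\end{proof}

\section{Discrete Coulomb Flow}\label{sec:discrete}
In this section $N\ge3$ and $\nu=\nu_N\in[0,1]$ are fixed, and $\theta=N\nu$. Let $\Omega_N$ be the set of configurations $x=(x_1,\dots,x_N)$ of distinct points, and $m_2(x)=\frac1N\sum_i|x_i|^2$. We denote by $b$ the drift in \eqref{eq:sde} and by $\mL=b\cdot\nabla+\nu\Delta$ the generator. For a probability density $F$ on $(\R^2)^N$ with finite second moment, we normalise the entropy and the Fisher information as
\[
S(F)=\frac1N\int F\log F,\qquad I(F)=\frac1{N^2}\int\frac{|\nabla F|^2}F.
\]
With $\gamma(x)=e^{-|x|^2}/\pi$ and $\Ent$ the relative entropy, we have
\begin{equation}\label{eq:gauss}
0\le\frac1N\Ent(F\,|\,\gamma^{\otimes N})=S(F)+\log\pi+\int m_2\,F.
\end{equation}

\subsection{Well-posedness and entropy dissipation}
The next two lemmas are essentially known, cf.\ \cite{BCF,LY}. We include the proofs in the form needed later.

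\begin{lem}\label{lem:wellposed}
For every $X(0)\in\Omega_N$, system \eqref{eq:sde} has a unique global solution in $\Omega_N$. For all $T>0$,
\begin{equation}\label{eq:apriori}
\E\int_0^T\sum_{i\ne j}|X_i-X_j|^{-2}dt<\infty.
\end{equation}
Moreover, $m_2(X(t))-\big(\frac{N-1}{2\pi N}+4\nu\big)t$ is a martingale. In particular, $\E\,m_2(X(t))\le m_2(X(0))+5t$.
\end{lem}

\begin{proof}
Symmetrisation gives $\mL m_2=\frac{N-1}{2\pi N}+4\nu$. The energy $V=-\sum_{i<j}\log|x_i-x_j|$ is harmonic on $\Omega_N$ and $b=-\nabla V/(2\pi N)$, so $\mL V=-|\nabla V|^2/(2\pi N)$. By Melnikov's identity \cite{Mel},
\[
|\nabla V|^2=\sum_{i\ne j}|x_i-x_j|^{-2}+\sum_{i<j<k}c_{ijk}^2,
\]
where $c_{ijk}$ is the inverse circumradius of $x_i,x_j,x_k$. The function $V+N^2m_2$ is bounded below and has compact sublevel sets in $\Omega_N$. It\^o's formula, stopped on leaving these sets, excludes collisions and explosion and gives \eqref{eq:apriori}. The same stopping bounds $\E\,m_2(X(t))$ locally in time, so the stochastic integral in $m_2(X(t))$ is a martingale.
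\end{proof}

\begin{lem}\label{lem:dissipation}
Let $X(0)$ be random, with values in $\Omega_N$ and finite second moment, and let $F_t$ be the law of $X(t)$. If $\nu>0$, then $F_t$ has a density of finite entropy for every $t>0$. If $S(F_{t_1})$ is finite and $t_2>t_1$, then
\begin{equation}\label{eq:dS}
S(F_{t_2})+\theta\int_{t_1}^{t_2}I(F_t)\,dt\le S(F_{t_1}),
\end{equation}
the integral being omitted if $\nu=0$.
\end{lem}

\begin{proof}
Let $K^\eta$ be the convolution of $K$ with a smooth radial probability density supported in $B_\eta(0)$. It is bounded together with its derivatives and equals $K$ outside $B_\eta(0)$. It satisfies $\dive K^\eta\ge0$ and $0\le x\cdot K^\eta\le1/(2\pi)$. The corresponding drift $b^\eta$ has non-negative divergence, and the law $F^\eta_t$ of the regularised system obeys the classical identities
\begin{align*}
\frac d{dt}\int F^\eta\log F^\eta&=-\nu\int\frac{|\nabla F^\eta|^2}{F^\eta}-\int F^\eta\dive b^\eta,\\
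\frac d{dt}\int(F^\eta)^2&=-2\nu\int|\nabla F^\eta|^2-\int(F^\eta)^2\dive b^\eta.
\end{align*}
The first gives \eqref{eq:dS} for $F^\eta$. If $\nu>0$, the second and Nash's inequality give $\int(F_t^\eta)^2\le C_N(\nu t)^{-N}$, which bounds the entropy uniformly in $\eta$.

Start the regularised system from $X(0)$ for the first assertion, and from $X(t_1)$ for the second, with the same Brownian motions. It agrees with $X$ until two particles come within distance $\eta$. By Lemma \ref{lem:wellposed}, $F^\eta_t\to F_t$ in total variation, and the second moments stay bounded. We conclude by the lower semicontinuity of $S$ and $I$ and Fatou's lemma.
\end{proof}

\subsection{Nearest neighbours}
Given $x\in\Omega_N$, let $j(i)$ be the index of a nearest neighbour of $x_i$, and set
\[
r_i=|x_{j(i)}-x_i|,\qquad R_i=\min_{k\ne i,j(i)}|x_k-x_i|,\qquad\lambda_i=\sum_{k\ne i,j(i)}\delta_{x_k-x_i},\qquad\Lambda_i=\Lambda[\lambda_i].
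\]
Note that $\Lambda_i\ge R_i^{-2}$. We shall use twice the following fact:
\begin{equation}\label{eq:overlap}
\text{every point belongs to at most two of the discs }B_{R_i/4}(x_i).
\end{equation}
Indeed, if three discs met and $R_i$ were the largest of the three radii, two other particles would lie within $R_i/2$ of $x_i$.

The number $\Lambda_i$ controls the strain exerted at $x_i$ by all particles but the nearest. To estimate it we smear each charge at the scale of its neighbours, a device also used in \cite{Ser}.

\begin{lem}\label{lem:CZ}
For every $x\in\Omega_N$ we have $\sum_i\Lambda_i\le C\sum_iR_i^{-2}$.
\end{lem}

\begin{proof}
Let $D_k=B_{R_k/8}(x_k)$ and $g=\sum_k|D_k|^{-1}\one_{D_k}$. By \eqref{eq:overlap}, $\|g\|_2^2\le C\sum_kR_k^{-2}$. We claim that
\begin{equation}\label{eq:claim}
\Lambda_i\le C\mM g(y)\qquad\text{for all }y\in B_{R_i/4}(x_i).
\end{equation}
For $k\ne i,j(i)$ set $z_k=x_k-x_i$. Both $x_i$ and $x_{j(i)}$ lie within $2|z_k|$ of $x_k$, so $R_k\le2|z_k|$. As $R_i\le|z_k|$, it follows that
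\begin{equation}\label{eq:shift}
|\zeta-y-z_k|\le|z_k|/2\qquad\text{for all }\zeta\in D_k.
\end{equation}
Similarly $R_{j(i)}\le2R_i$, so $D_i$ and $D_{j(i)}$ lie in $B_{2R_i}(y)$.

By \eqref{eq:shift}, the number of $k$ with $|z_k|\le s$ is at most the integral of $g$ over $\{|\zeta-y|\le3s/2\}$. Hence $M[\lambda_i]\le C\mM g(y)$. For the truncated sums it suffices to consider $s\ge R_i$. The discs $D_k$ with $|z_k|\ge8s$ lie outside $B_{4s}(y)$, and all other discs lie in $B_{12s}(y)$. By the mean value property,
\[
\Big|\sum_{|z_k|\ge8s}\frac1{(x_k-y)^2}-\int_{|\zeta-y|\ge4s}\frac{g(\zeta)\,d\zeta}{(\zeta-y)^2}\Big|\le\frac1{16s^2}\int_{B_{12s}(y)}g\le C\mM g(y).
\]
Replacing $x_k-y$ by $z_k$ in the sum costs at most $CR_i\sum_k|z_k|^{-3}\le CM[\lambda_i]$. The terms $z_k^{-2}$ with $s\le|z_k|<8s$ add at most $64M[\lambda_i]$. This proves \eqref{eq:claim}.

We average the square of \eqref{eq:claim} in $y$ and use \eqref{eq:overlap} to get
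\[
\sum_iR_i^2\Lambda_i^2\le C\|\mM g\|_2^2\le C\sum_iR_i^{-2}.
\]
The assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

We now define the discrete entropy
\[
U(x)=\frac1N\sum_{i=1}^N\log\frac{\sqrt{\sigma_i}}N,\qquad\sigma_i=\sum_{k\ne i}|x_k-x_i|^{-4}.
\]
The ratio $\sqrt{\sigma_i}/N$ plays the role of the density at $x_i$.

\begin{prop}\label{prop:U}
There are absolute constants $C$ and $C_1\ge1$ such that, on $\Omega_N$,
\begin{gather}
\mL U\le-\frac2{\pi N^2}\sum_ir_i^{-2}+\frac{C_1(1+\theta)}{N^2}\sum_iR_i^{-2},\label{eq:LU}\\
-C(1+m_2)\le U\le\log\Big(\frac C{N^2}\sum_ir_i^{-2}\Big).\label{eq:Ubounds}
\end{gather}
\end{prop}

\begin{proof}
Fix $i$, write $j=j(i)$ and $z_k=x_k-x_i$, and split $\sigma_i=r_i^{-4}+\sigma_i'$. By \eqref{eq:dyadic}, $\sigma_i'\le C\Lambda_iR_i^{-2}\le C\Lambda_i^2$. Since $\sigma_i\ge2r_i^{-2}\sqrt{\sigma_i'}$, we obtain
\begin{equation}\label{eq:sigma}
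r_i^{-2}\,\frac{\sigma_i'}{\sigma_i}\le\sqrt{\sigma_i'}\le C\Lambda_i.
\end{equation}

The relative velocities are
\[
N(b_k-b_i)=2K(z_k)+\sum_{l\ne i,k}\big(K(z_k-z_l)+K(z_l)\big).
\]
As $\sigma_i=\sum_{k\neq i}w_0(z_k)$, this gives
\[
Nb\cdot\nabla\sigma_i=-\frac4\pi\sum_{k\ne i}|z_k|^{-6}+\iint\Phi_0\,d\lambda_i\,d\lambda_i+2\int\Phi_0(z_j,z')\,d\lambda_i(z').
\]
By \eqref{eq:kernel2}, the double integral is at most $C\Lambda_i\sigma_i'$. By \eqref{eq:kernel1} and \eqref{eq:dyadic}, the last term is at most $C\Lambda_i(r_i^{-4}+r_i^{-1}R_i^{-3})\le C\Lambda_ir_i^{-4}$. Dividing by $\sigma_i$ and using \eqref{eq:sigma}, we find
\[
Nb\cdot\nabla\log\sigma_i\le-\frac4\pi r_i^{-2}\Big(1-\frac{\sigma_i'}{\sigma_i}\Big)+C\Lambda_i\le-\frac4\pi r_i^{-2}+C\Lambda_i.
\]

For the Laplacian, the functions $g_k=-4\log|z_k|$ are harmonic on $\Omega_N$, with $|\nabla g_k|^2\le32r_i^{-2}$. Hence $\Delta\log\sigma_i$ is the variance of $k\mapsto\nabla g_k$ under the probability weights $p_k=|z_k|^{-4}/\sigma_i$. Thus
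\[
0\le\Delta\log\sigma_i\le\sum_{k\ne i,j}p_k|\nabla g_k-\nabla g_j|^2\le128\,r_i^{-2}\,\frac{\sigma_i'}{\sigma_i}\le C\Lambda_i.
\]
Summing over $i$ and applying Lemma \ref{lem:CZ} proves \eqref{eq:LU}.

The upper bound in \eqref{eq:Ubounds} follows from Jensen's inequality, $\sqrt{\sigma_i}\le r_i^{-2}+C\Lambda_i$ and Lemma \ref{lem:CZ}. For the lower bound we use $U\ge-\frac1N\sum_i\log(Nr_i^2)$. Let $\tilde r_i=\min\{r_i,1\}$. The discs $B_{\tilde r_i/2}(x_i)$ are disjoint, so $\sum_i\tilde r_i^2e^{-|x_i|}\le C$. By Jensen's inequality,
\[
\frac1N\sum_i\log(N\tilde r_i^2)\le C+\frac1N\sum_i|x_i|.
\]
Finally, $\log(r_i/\tilde r_i)\le r_i\le|x_i|+|x_{i+1}|$, with $x_{N+1}=x_1$.
\end{proof}

\subsection{Two functional inequalities}
For a probability density $F$ on $(\R^2)^N$ we set
\[
A_1(F)=\frac1{N^2}\int\sum_ir_i^{-2}F,\qquad A_2(F)=\frac1{N^2}\int\sum_iR_i^{-2}F.
\]
Clearly $A_2\le A_1$. The quantity $A_2$ is a discrete version of $\int\rho^2$. The finiteness of $A_1$ forces $F$ to vanish at collisions in a weak sense, and this yields a Hardy inequality.

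\begin{lem}\label{lem:hardy}
If $I(F)$ and $A_1(F)$ are finite, then $A_2(F)^2\le2\,I(F)A_1(F)$.
\end{lem}

\begin{proof}
Fix $i\ne j$ and $\eta\in(0,1)$. Let $s=|x_j-x_i|$ and $d=\min_{k\ne i,j}|x_k-x_i|$, which does not depend on $x_j$. The field
\[
\xi=\big(\max\{s,\eta d\}^{-2}-d^{-2}\big)_+(x_j-x_i)
\]
is Lipschitz and compactly supported in the variable $x_j$. It satisfies
\[
|\xi|\le s^{-1}\one_{\{s<d\}},\qquad\dive_{x_j}\xi=2(\eta d)^{-2}\one_{\{s<\eta d\}}-2d^{-2}\one_{\{s<d\}}.
\]
On $\{s<d\}$ we have $j=j(i)$, $s=r_i$ and $d=R_i$. Since $F\in W^{1,1}$, integration by parts gives
\[
2\int_{\{s<d\}}R_i^{-2}F\le2\int_{\{r_i<\eta R_i\}}r_i^{-2}F+\int_{\{s<d\}}r_i^{-1}|\nabla_{x_j}F|.
\]
The first term on the right tends to zero with $\eta$, because $A_1(F)<\infty$. For almost every configuration and each $i$, exactly one $j$ satisfies $s<d$. Moreover, a point of the plane is the nearest neighbour of at most six others. Summing over $i$ and $j$, we obtain
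\[
2N^2A_2\le\int\sum_ir_i^{-1}|\nabla_{x_{j(i)}}F|\le(N^2A_1)^{1/2}(6N^2I)^{1/2}.\qedhere
\]
\end{proof}

The second inequality combines a local logarithmic Sobolev inequality with a bound on occupation numbers, in the manner of the local uncertainty and exclusion principles of \cite{LS}.

\begin{lem}\label{lem:nash}
If $F$ is symmetric and has finite second moment, then
\[
S(F)\le\log\big(I(F)+A_2(F)\big)+C.
\]
\end{lem}

\begin{proof}
We may assume that the right-hand side is finite. Tile the plane by squares $q$ of side $h$, and $(\R^2)^N$ by their products $Q$. Let $p_Q=\int_QF$. The uniform measure on a cube of side $h$ satisfies a logarithmic Sobolev inequality with a constant $Ch^2$ independent of the dimension \cite{BGL}, namely
\[
\int_QF\log\frac{|Q|F}{p_Q}\le Ch^2\int_Q\frac{|\nabla F|^2}F.
\]
Summing over $Q$ gives
\[
NS\le Ch^2N^2I+\sum_Qp_Q\log p_Q-N\log h^2.
\]
Let $n_q$ be the number of particles in $q$. Permuting the labels maps $Q$ onto $N!/\prod_qn_q!$ distinct cubes of equal probability. Hence $p_Q\le\prod_qn_q!/N!$, and
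\[
\sum_Qp_Q\log p_Q\le\int\sum_qn_q^2\,F-N\log N+N.
\]
If $n_q\ge3$, each particle in $q$ has $R_i\le\sqrt2\,h$. Then \eqref{eq:overlap} gives $\sum_{x_i\in q}R_i^2\le Ch^2$, and so $n_q^2\le Ch^2\sum_{x_i\in q}R_i^{-2}$ by the Cauchy--Schwarz inequality. If $n_q\le2$, then $n_q^2\le2n_q$. Altogether,
\[
S\le CNh^2(I+A_2)+C-\log(Nh^2).
\]
It remains to choose $Nh^2=1/(I+A_2)$.
\end{proof}

\subsection{The uniform entropy bound}
We now combine the two entropies.

\begin{thm}\label{thm:entropy}
Let $\theta_0>0$ and $\theta_0/N\le\nu\le1$. Let $X(0)$ be a uniformly random permutation of a configuration $x\in\Omega_N$, and let $F_t$ be the law of $X(t)$. Then, for $0<t\le T$,
\[
S(F_t)+\int_t^TA_2(F_\tau)\,d\tau\le C\Big(1+m_2(x)+T+\log^+\frac1t\Big),
\]
where $C$ depends only on $\theta_0$.
\end{thm}

\begin{proof}
In this proof $c$ and $C$ may depend on $\theta_0$. We write $S,I,A_1,A_2$ for the values at the symmetric law $F_t$, and $u(t)=\E\,U(X(t))$. We have $|\nabla U|^2+|\mL U|\le C_N\sum_{i\ne j}|x_i-x_j|^{-2}$. By \eqref{eq:apriori}, $A_1$ is locally integrable in time, $u$ is finite, and we may take expectations in It\^o's formula for $U$. By \eqref{eq:LU}, for $0<t_1<t_2$,
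\begin{equation}\label{eq:du}
u(t_2)+\frac2\pi\int_{t_1}^{t_2}A_1\,dt\le u(t_1)+C_1(1+\theta)\int_{t_1}^{t_2}A_2\,dt.
\end{equation}
By Lemma \ref{lem:dissipation}, $I$ is finite for a.e.\ $t$. Lemma \ref{lem:hardy} then gives
\[
C_1(1+\theta)A_2\le\frac1\pi A_1+\frac\pi2C_1^2(1+\theta)^2I.
\]
We set
\[
\kappa=\frac\theta{\pi C_1^2(1+\theta)^2}\le1,\qquad y=S+\kappa u,\qquad\mD=\theta I+\kappa A_1.
\]
Adding $\kappa$ times \eqref{eq:du} to \eqref{eq:dS} yields
\begin{equation}\label{eq:dy}
y(t_2)+\frac1\pi\int_{t_1}^{t_2}\mD\,dt\le y(t_1).
\end{equation}

Since $\theta\ge\theta_0$, we have $\theta\kappa\ge c$. By Lemma \ref{lem:hardy}, $\mD\ge\sqrt{2\theta\kappa}\,A_2$. Therefore
\[
I+A_2\le C\mD,\qquad A_1\le\mD/\kappa.
\]
Lemma \ref{lem:nash}, \eqref{eq:Ubounds} and Jensen's inequality now imply, for a.e.\ $t$,
\[
y\le\log\mD+C+\kappa\log(C\mD/\kappa)\le(1+\kappa)\log\mD+C.
\]
By \eqref{eq:dy}, the finite function $y$ is non-increasing on $(0,\infty)$, and $y'\le-ce^{y/(1+\kappa)}$ almost everywhere. Thus $e^{-y/(1+\kappa)}$ is positive and non-decreasing, with derivative at least $c/2$ almost everywhere. It is therefore at least $ct/2$, and
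\[
y(t)\le C+2\log^+(1/t).
\]

Finally, \eqref{eq:gauss}, \eqref{eq:Ubounds} and Lemma \ref{lem:wellposed} bound both $S$ and $u$ from below by $-C(1+m_2(x)+T)$ on $(0,T]$. The assertion follows from $S=y-\kappa u$ and $\int_t^TA_2\,d\tau\le C(y(t)-y(T))$.
\end{proof}

\section{Qualitative Properties of the PDE}\label{sec:pde}
In this section we show that the rule by which $1/\rho$ grows at unit rate holds for every solution with integrable entropy. The initial datum is an arbitrary probability measure.

\begin{thm}\label{thm:pde}
Let $\rho$ be a weak solution to \eqref{eq:pde} with integrable entropy. Then, for every $t>0$, the measure $\rho_t$ is absolutely continuous and $\rho_t\le1/t$. Moreover, for every bounded Borel function $\Gamma$ on $[0,\infty)$,
\begin{equation}\label{eq:law}
\int\Gamma\Big(\frac1{\rho_t}-t\Big)\rho_t\,dx=\int\Gamma\Big(\frac1{\rho_0^a}\Big)\rho_0^a\,dx+\Gamma(0)\,\rho_0^s(\R^2).
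\end{equation}
In particular, if $\rho_0$ is bounded then $\rho_t\le\|\rho_0\|_\infty$. If $\rho_0$ is singular, then $\rho_t=t^{-1}\one_{E_t}$ for a set $E_t$ of area $t$.
\end{thm}

\begin{proof}
\textbf{Step 1: the mollified equation.} The function $\chi_\eps=\eps^2w_\eps/\pi$ is a probability density. Let $\rho^\eps_t=\chi_\eps*\rho_t$ and $v_t=K*\rho_t$. Then $v\in L^\infty_tL^1_{loc}$ and $\dive v_t=\rho_t$. For $f,g\in L^1(\R^2)$ define the symmetric bilinear form
\[
Q_\eps(f,g)(x)=\frac{\eps^2}\pi\iint\Phi_\eps(z,z')f(x+z)g(x+z')\,dz\,dz'.
\]
We test \eqref{eq:weak} with $\chi_\eps(\cdot-x)$. This shows that $\rho^\eps$ is Lipschitz in time, with
\[
\partial_t\rho^\eps(x)=\frac12\iint\big(\nabla\chi_\eps(z)-\nabla\chi_\eps(z')\big)\cdot K(z-z')\,\rho(x+z)\rho(x+z')\,dz\,dz'.
\]
On the other hand, for a.e.\ $(t,x)$,
\[
v\cdot\nabla\rho^\eps(x)=\iint\nabla\chi_\eps(z)\cdot K(z')\,\rho(x+z)\rho(x+z')\,dz\,dz'.
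\]
Adding the two identities, we get
\begin{equation}\label{eq:moll}
\partial_t\rho^\eps+v\cdot\nabla\rho^\eps=Q_\eps(\rho,\rho).
\end{equation}
By \eqref{eq:kernel2},
\begin{equation}\label{eq:Q}
|Q_\eps(f,g)|\le C\,\mM f\,(\chi_\eps*|g|)+C\,\mM g\,(\chi_\eps*|f|)\le C\,\mM f\,\mM g.
\end{equation}
Since $\rho\ge0$, the first inequality reads
\begin{equation}\label{eq:Qrho}
|Q_\eps(\rho,\rho)|\le C\rho^\eps\,\mM\rho.
\end{equation}
This is where the sign is used: the factor $\rho^\eps$ is the very function that we shall truncate.

\textbf{Step 2: $Q_\eps(f,f)\to-f^2$ almost everywhere, for $f\in L^1$.} For $g\in C_c^\infty$, the computation of Step 1 gives
\[
Q_\eps(g,g)=-\chi_\eps*\dive(g\,K*g)+(K*g)\cdot\nabla(\chi_\eps*g)\longrightarrow-g^2
\]
at every point. By the weak $(1,1)$ bound, there are $g_n\in C_c^\infty$ with $g_n\to f$ and $\mM(f-g_n)\to0$ almost everywhere. Applying \eqref{eq:Q} to $Q_\eps(f-g_n,f+g_n)$, we get
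\[
\limsup_{\eps\to0}|Q_\eps(f,f)+f^2|\le C\,\mM(f-g_n)\big(2\mM f+\mM(f-g_n)\big)+|f^2-g_n^2|.
\]
The right-hand side tends to zero almost everywhere as $n\to\infty$.

\textbf{Step 3: renormalisation.} Fix $0\le\tau<T$. Let $\Gamma\in C^1(\R)$ vanish on $(-\infty,\delta]$ and be constant on $[1/\delta,\infty)$, for some $\delta\in(0,1)$. Define
\[
G(t,r)=r\,\Gamma\Big(\frac1r-t+\tau\Big),\qquad G(t,0)=0.
\]
This function is $C^1$ on $[\tau,T]\times[0,\infty)$, vanishes for $r\ge1/\delta$, and satisfies
\begin{equation}\label{eq:G}
\partial_tG-r^2\partial_rG+rG=0.
\end{equation}
For $\psi\in C_c^\infty(\R^2)$, equation \eqref{eq:moll} and an integration by parts give
\[
\Big[\int G\psi\,dx\Big]_{t=\tau}^{t=T}=\int_\tau^T\!\!\int G\,v\cdot\nabla\psi+\psi\big(\partial_tG+Q_\eps(\rho,\rho)\,\partial_rG+\rho\,G\big)\,dx\,dt,
\]
where $G$ and its derivatives are evaluated at $(t,\rho^\eps_t)$. By \eqref{eq:Qrho}, we have $|Q_\eps(\rho,\rho)\,\partial_rG|\le C_\Gamma\mM\rho$. This function is integrable on $[\tau,T]\times\operatorname{supp}\psi$ by \eqref{eq:llogl}. Moreover, $\rho^\eps_t\to\rho_t^a$ almost everywhere, for every $t$. We let $\eps\to0$ by dominated convergence. By Step 2 and \eqref{eq:G}, the terms multiplied by $\psi$ cancel, and
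\[
\Big[\int G(t,\rho^a_t)\psi\,dx\Big]_{t=\tau}^{t=T}=\int_\tau^T\!\!\int G(t,\rho_t)\,v\cdot\nabla\psi\,dx\,dt.
\]
Now $|G(t,r)|\le C_\Gamma\min\{r,1\}$, and
\[
\int\min\{\rho_t,1\}\,|v_t|\,dx\le\sup_y\int\frac{\min\{\rho_t(x),1\}}{2\pi|x-y|}\,dx\le C.
\]
Hence we may let $\psi\uparrow1$ with $\|\nabla\psi\|_\infty\to0$, and we obtain
\begin{equation}\label{eq:conserved}
\int\Gamma\Big(\frac1{\rho_T^a}-T+\tau\Big)\rho^a_T\,dx=\int\Gamma\Big(\frac1{\rho_\tau^a}\Big)\rho^a_\tau\,dx.
\end{equation}

\textbf{Step 4: conclusion.} Choose $\tau\in(0,T)$ such that $\rho_\tau$ is absolutely continuous, and let $\Gamma\uparrow\one_{(0,\infty)}$ in \eqref{eq:conserved}. Then $\rho_T^a$ has mass one on the set $\{\rho_T^a<1/(T-\tau)\}$. Thus $\rho_T$ is absolutely continuous, and letting $\tau\to0$ gives $\rho_T\le1/T$.

Both sides of \eqref{eq:law} now define probability measures on $[0,\infty)$. By \eqref{eq:conserved} with $\tau=0$, they agree on $(0,\infty)$. Hence they are equal.
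\end{proof}

Identity \eqref{eq:law} determines the solution for a class of unbounded data. No symmetry of the solution is assumed.

\begin{cor}\label{cor:radial}
Let $\rho_0=\alpha\delta_0+f$ with $\alpha\in[0,1]$, $f$ a radially non-increasing density, and $m_2(\rho_0)<\infty$. Then there is at most one weak solution with integrable entropy and datum $\rho_0$. For $\rho_0=\delta_0$ it is the uniform distribution on the centred disc of area $t$.
\end{cor}

\begin{proof}
For a measure $\mu$ of the stated form, let $a(q)$ be the area of the smallest centred disc carrying mass at least $q$. Then $a(0)=0$ and $m_2(\mu)=\frac1\pi\int_0^1a(q)\,dq$. Moreover, $a'$ is the quantile function of the law of $1/\mu^a$ under $\mu$, where the atom is given the value $0$.

Let $\rho_t^*$ be the symmetric decreasing rearrangement of $\rho_t$. By \eqref{eq:law}, its area function is $a_0(q)+tq$, where $a_0$ is that of $\rho_0$. Hence $\rho_t^*$ is determined by $\rho_0$, and by \eqref{eq:moment}
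\[
m_2(\rho_t^*)=m_2(\rho_0)+\frac t{2\pi}=m_2(\rho_t).
\]
Among sets of given area, the centred disc is the only minimiser of $\int|x|^2dx$, up to null sets. Applying this to the superlevel sets of $\rho_t$ gives $\rho_t=\rho_t^*$.
\end{proof}

\section{Bounded solutions as many-particle limits}\label{sec:limit}
We regard $\mu^N$ as a random element of $C([0,\infty);\mP(\R^2))$, with the topology of locally uniform convergence. The following is our main result.

\begin{thm}\label{thm:main}
Let $0\le\nu_N\to0$ and let $\rho_0\in\mP(\R^2)$ have finite second moment. Assume one of the following:
\begin{itemize}
\item[(a)] $\liminf_NN\nu_N>0$, and $X(0)=x^N\in\Omega_N$, with $\sup_Nm_2(x^N)<\infty$ and $\mu^N_0\to\rho_0$ narrowly;
\item[(b)] $\rho_0$ is a density with $\int\rho_0\log(2+\rho_0)\,dx<\infty$, and the $X_i(0)$ have law $\rho_0$ and are independent of each other and of the noise.
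\end{itemize}
Then the laws of $\mu^N$ are tight. Every limit point $\rho$ is almost surely a weak solution to \eqref{eq:pde} with datum $\rho_0$ and integrable entropy. In particular, it satisfies \eqref{eq:law} and
\[
\rho_t\le1/t\qquad\text{for all }t>0.
\]
If $\rho_0$ is bounded, or is as in Corollary \ref{cor:radial}, the whole sequence converges in probability to the unique such solution.
\end{thm}

\begin{proof}
We take $N$ large, so that $\nu_N\le1$ and, in case (a), $N\nu_N\ge\theta_0>0$. In case (a) we also permute the labels at random, which does not change the law of $\mu^N$. In both cases $\mu_0^N\to\rho_0$ in probability.

For $\varphi\in C_c^\infty(\R^2)$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\int\varphi\,d\mu^N_t-\int\varphi\,d\mu^N_0-\int_0^t\iint H_\varphi\,d\mu^N_\tau\,d\mu^N_\tau\,d\tau=\nu_N\int_0^t\!\int\Delta\varphi\,d\mu_\tau^N\,d\tau+Z^N_t,
\end{equation}
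where $Z^N$ is a martingale with quadratic variation at most $2\nu_Nt\|\nabla\varphi\|_\infty^2/N$. The right-hand side tends to zero in probability, locally uniformly in time. Since $H_\varphi$ is bounded, the processes $\int\varphi\,d\mu^N_t$ are tight. By Lemma \ref{lem:wellposed} and Doob's inequality, $\sup_{t\le T}m_2(\mu_t^N)$ is bounded in probability. These two facts give the tightness of $\mu^N$. Let $\rho$ be a limit in law along a subsequence.

We claim that $\rho$ has integrable entropy. Let $F^N_t$ be the law of $X(t)$. We use Theorem \ref{thm:entropy} in case (a) and Lemma \ref{lem:dissipation} in case (b). Together with \eqref{eq:gauss}, they give
\[
\frac1N\Ent(F_t^N\,|\,\gamma^{\otimes N})\le h(t):=C_T\Big(1+\log^+\frac1t\Big),\qquad0<t\le T,
\]
with $C_T$ independent of $N$. By the variational formula for the entropy and the separability of $\mP(\R^2)$, there are bounded continuous functions $f_1=0,f_2,\dots$ such that
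\[
\int e^{f_l}\gamma\,dx=1,\qquad\Ent(\mu\,|\,\gamma)=\sup_l\int f_l\,d\mu\quad\text{for all }\mu\in\mP(\R^2).
\]
Let $\Psi_k(\mu)=\max_{l\le k}\int f_l\,d\mu$. Under $\gamma^{\otimes N}$, the expectation of $\exp\big(N\Psi_k(\frac1N\sum_i\delta_{x_i})\big)$ is at most $k$. The entropy inequality therefore yields
\[
\E\,\Psi_k(\mu^N_t)\le h(t)+\frac{\log k}N.
\]
Letting $N\to\infty$ and then $k\to\infty$, we get $\E\Ent(\rho_t\,|\,\gamma)\le h(t)$. Since $\gamma\le1$, every probability density $f$ satisfies $\int f\log(2+f)\,dx\le\Ent(f\,|\,\gamma)+2$. As $h$ is integrable on $(0,T)$, the claim follows.

In particular, almost surely $\rho_t\otimes\rho_t$ gives no mass to the diagonal for a.e.\ $t$. The left-hand side of \eqref{eq:ito}, as a function of the curve, is continuous at every curve with this property. Hence \eqref{eq:weak} holds almost surely, for rational $t$ and a countable dense set of test functions. By continuity it holds for all $t$ and $\varphi$. The remaining assertions follow from Theorem \ref{thm:pde}, Remark \ref{rem:unique} and Corollary \ref{cor:radial}.
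\end{proof}

We now turn to the confined gas of \cite{BCF}, in the time scale considered there for the mean-field limit:
\begin{equation}\label{eq:confined}
dY_i=-2Y_i\,ds+\frac2N\sum_{j\ne i}\frac{Y_i-Y_j}{|Y_i-Y_j|^2}\,ds+\sqrt{\frac{2N}{\beta_N}}\,dW_i.
\end{equation}
For $\beta_N=N^2$ its invariant measure is the Ginibre ensemble. Let $\bar\mu^N_s$ be the empirical measure of $Y(s)$, and let $\mu_\infty=\pi^{-1}\one_{B_1(0)}$ be the circular law.

\begin{cor}\label{cor:ginibre}
Assume that $\beta_N/N\to\infty$ and $\sup_N\beta_N/N^2<\infty$. Let $Y(0)=y^N\in\Omega_N$, with $\sup_Nm_2(y^N)<\infty$ and $\bar\mu_0^N\to\rho_0$ narrowly. Then the laws of $\bar\mu^N$ are tight, and every limit point $\bar\mu$ almost surely satisfies, for all $s>0$,
\begin{equation}\label{eq:circular}
\bar\mu_s\le\frac1{\pi(1-e^{-4s})},\qquad\|\bar\mu_s-\mu_\infty\|_{L^1}\le C\,(1+m_2(\rho_0))^{1/2}e^{-2s}.
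\end{equation}
Moreover, $\bar\mu^N_{s_N}\to\mu_\infty$ in probability for every sequence $s_N\to\infty$.
\end{cor}

\begin{proof}
Set $t=\pi(e^{4s}-1)$ and $X(t)=e^{2s}Y(s)$. Then $X$ solves \eqref{eq:sde} with $\nu_N=N/(4\pi\beta_N)$ and new Brownian motions. Thus Theorem \ref{thm:main}(a) applies, and $\bar\mu_s$ is the image of $\rho_t$ under $x\mapsto e^{-2s}x$. With $q=1-e^{-4s}$, the bound $\rho_t\le1/t$ and \eqref{eq:moment} become
\[
\bar\mu_s\le\frac1{\pi q},\qquad m_2(\bar\mu_s)=\frac q2+e^{-4s}m_2(\rho_0).
\]
Let $f=(\pi q)^{-1}\one_{\{|x|^2<q\}}$, so that $m_2(f)=q/2$ and $\|f-\mu_\infty\|_{L^1}=2e^{-4s}$. The function $(\bar\mu_s-f)(|x|^2-q)$ is non-negative and has integral $e^{-4s}m_2(\rho_0)$. The set where $\big||x|^2-q\big|<\delta$ has area at most $2\pi\delta$. Hence
\[
\|\bar\mu_s-f\|_{L^1}\le\frac{2\delta}q+\frac{e^{-4s}m_2(\rho_0)}\delta.
\]
The choice $\delta=(1+m_2(\rho_0))^{1/2}e^{-2s}$ proves \eqref{eq:circular} for $s\ge1$. For $s<1$ the second inequality in \eqref{eq:circular} is trivial.

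Let $d\le2$ be the bounded Lipschitz distance, and fix $L,s>0$. Any sequence of configurations with $m_2\le L$ has a subsequence whose empirical measures converge. Thus \eqref{eq:circular} implies
\[
\limsup_{N\to\infty}\ \sup_{y\in\Omega_N,\ m_2(y)\le L}\E\big[d(\bar\mu^N_s,\mu_\infty)\,\big|\,Y(0)=y\big]\le C(1+L)^{1/2}e^{-2s}.
\]
By Lemma \ref{lem:wellposed}, $\E\,m_2(Y(s'))$ is bounded by a constant $C'$, uniformly in $s'\ge0$ and $N$. The Markov property at time $s_N-s$ gives
\[
\limsup_{N\to\infty}\E\,d(\bar\mu^N_{s_N},\mu_\infty)\le C(1+L)^{1/2}e^{-2s}+2C'/L.
\]
We let $s\to\infty$ and then $L\to\infty$.
\end{proof}

\begin{rem}
Some lower bound on the noise is necessary in Theorem \ref{thm:main}(a). If $\nu_N=0$ and the particles start on a line, they stay on it, and every limit is singular. By continuity in $\nu$ at fixed $N$, the same is true if $\nu_N>0$ tends to zero fast enough. We do not claim that $1/N$ is the exact threshold.
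\end{rem}

\begin{rem}
The closest earlier results are those of \cite{JQWZ,NS}. They give rates of convergence and also cover higher dimensions, but they need a bounded or a smooth initial density, respectively, and particles that approximate it in a quantitative sense. Theorem \ref{thm:main} gives no rate and is confined to the plane. In exchange it allows any measure with finite second moment, and it derives the boundedness of the limit from the particle system instead of assuming it. By its proof, uniqueness of weak solutions with integrable entropy for a given datum implies convergence of the whole sequence for that datum.
\end{rem}

\end{document}
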